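\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title{A short proof of blow up for rapidly decaying solutions to the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Rozanova's theorem that, in dimension $n\ge3$, the compressible Navier--Stokes equations have no global smooth solution with rapid decay at infinity, nondecreasing entropy and nonzero momentum. The proof needs neither virial identities nor decay rates for the energy. It also shows that two hypotheses of the theorem can be dropped: the upper bound on the growth of entropy and the restriction $\gamma\ge 2n/(n+2)$. The isentropic case is included.
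\end{abstract}

\section{The system, earlier results and the problem}

A viscous polytropic gas in $\Rn$ with density $\rho$, velocity $u$, pressure $p$, specific internal energy $e$ and absolute temperature $\theta\ge0$ obeys the equations
\begin{gather}
\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
\partial_t(\rho u)+\operatorname{Div}(\rho u\otimes u)+\nabla p=\operatorname{Div}T,\label{mom}\\
\partial_t\big(\tfrac12\rho|u|^2+\rho e\big)+\dv\big((\tfrac12\rho|u|^2+\rho e+p)u\big)=\dv(Tu)+k\Delta\theta .\label{en}
\end{gather}
Here $T=2\mu\D+\lambda(\dv u)I$, where $\D=\frac12(Du+Du^{\top})$ is the strain rate. The constant coefficients satisfy $\mu>0$, $2\mu+n\lambda>0$ and $k\ge0$. The specific entropy $S$ enters through the state equations
\begin{equation}\label{state}
p=R\rho\theta,\qquad e=c\theta,\qquad p=A\exp(S/c)\,\rho^\gamma,
\end{equation}
with constants $A,R>0$, $\gamma>1$ and $c=R/(\gamma-1)$. Given \eqref{mass} and \eqref{mom}, the energy equation is equivalent to
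\begin{equation}\label{pres}
\partial_tp+(u,\nabla p)+\gamma p\dv u=(\gamma-1)(\Phi+k\Delta\theta),
\end{equation}
where $\Phi=2\mu|\D|^2+\lambda(\dv u)^2$. Since $(\dv u)^2\le n|\D|^2$, we have
\begin{equation}\label{Phi}
\Phi\ge\nu|\D|^2,\qquad \nu=\min\{2\mu,\,2\mu+n\lambda\}>0 .
\end{equation}
As in \cite{R}, (NS*) denotes the system \eqref{mass}, \eqref{mom}, \eqref{pres}.\footnote{In formula (1.7) of \cite{R} the heat conduction term has no factor $\gamma-1$. This only rescales $k$.} The isentropic system, which consists of \eqref{mass}, \eqref{mom} and $p=A\rho^\gamma$, is denoted (NSI).

Away from vacuum, classical solutions exist locally in time \cite{Nash}, and globally for data close to a constant state \cite{MN}. If the density has compact support, solutions in the Sobolev spaces $H^m$ cannot be global \cite{Xin,CJ}, and they may fail to exist even locally \cite{DLL}.

Rozanova \cite{R} replaced compact support by rapid decay. She proved that no global solution with nonzero momentum exists if $n\ge3$, $\gamma\ge 2n/(n+2)$, and the entropy increases along trajectories, but not too fast. Her main idea, which we keep, is that a nonzero momentum forces a lower bound on the dissipation. For barotropic fluids this bound contradicts the energy inequality at once, as she later showed in \cite{R2}. For (NS*) the dissipated energy returns to the gas as heat. The proof in \cite{R} therefore goes on to estimate the moment of inertia and the decay of the internal energy, following Chemin \cite{Ch}, and compares these rates with the assumed growth rate of the entropy.

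Jiu, Wang and Xin \cite{JWX} used estimates of the same kind to prove blow up for $k=0$ and $\gamma\le1+2/n$, under an inequality on the initial data. Closer to our treatment of $k>0$ is the work of Chiodaroli and Feireisl \cite{CF}. They consider weak solutions of finite mass for a three-dimensional Navier--Stokes--Fourier system with a prescribed temperature at infinity, under the constitutive restrictions of the weak theory. Using the ballistic energy, they obtain convergence to equilibrium, which precludes conservation of a nonzero momentum.

The problem we address is whether the theorem for (NS*) can be proved as directly as its barotropic version. We show that it can. One lemma bounds a weighted dissipation from below. This makes an entropy-like integral grow linearly in time, although that integral is bounded above in terms of the energy.

\section{Conserved integrals, decaying solutions and the main theorem}

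Integrals with no indicated domain are taken over $\Rn$. The mass, momentum and total energy are
\[
m=\int\rho\,dx,\qquad P=\int\rho u\,dx,\qquad \E=\int\big(\tfrac12\rho|u|^2+\rho e\big)\,dx .
\]
The decay conditions of \cite{R} are that, as $|x|\to\infty$ and for some $\varepsilon>0$,
\begin{gather}
\rho=O(|x|^{-n-2-\varepsilon}),\quad p=O(|x|^{-n-\varepsilon}),\quad |u|=o(|x|^{1-n}),\quad |Du|=o(|x|^{-n}),\label{dec}\\
|\nabla\theta|=o(|x|^{1-n})\quad\text{if }k>0 .\label{dect}
\end{gather}
We write $\sigma=\partial_tS+(u,\nabla S)$. Expressions that carry a factor $\rho$ are taken to be zero in vacuum.

\begin{defn}
A solution belongs to the class $\mathfrak K_0$ if, for all $t\ge0$,
\begin{itemize}
\item[(i)] it is classical;
\item[(ii)] it satisfies \eqref{dec} and \eqref{dect};
\item[(iii)] $\rho\ge0$;
\item[(iv)] $\sigma\ge0$.
\end{itemize}
\end{defn}

The class $\mathfrak K$ of \cite{R} is the subclass of $\mathfrak K_0$ in which also
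\begin{equation}\label{growth}
\|\sigma(t,\cdot)\|_{L^\infty}=o(t^\alpha)\ \text{ as }t\to\infty,\qquad \alpha=\min\{n(\gamma-1),2\}+\frac{n-2}{n}.
\end{equation}

\begin{remark}\label{conv}
In \cite{R} the decay conditions serve to differentiate integrals in time and to discard boundary terms. Accordingly, they are understood to be locally uniform in $t$. We need this uniformity only for the following two facts, both of which are also used in \cite{R}.

(a) For (NS*), the quantities $m$, $P$ and $\E$ are conserved. For (NSI), $m$ and $P$ are conserved and $\E'(t)=-\int\Phi\,dx$. In both cases, writing $\E$ from now on for the initial energy, we have
\begin{equation}\label{bounds}
\int\rho|u|^2dx\le2\E,\qquad \int p\,dx=R\int\rho\theta\,dx\le(\gamma-1)\E .
\end{equation}

(b) Particle trajectories exist for all time. If $J$ is the Jacobian of the flow, then $\frac{d}{dt}(fJ)=(\partial_tf+\dv(fu))J$ along trajectories. Hence a lower bound for $\partial_tf+\dv(fu)$ with integrable negative part can be integrated over $[0,t]\times\Rn$ without boundary terms. The choice $f=\rho$ shows that the flow transports the measure $\rho\,dx$ and the vacuum set.
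\end{remark}

\begin{remark}
By (iv), $S\ge S_0:=\inf_xS(0,x)$ at all times. Also, \eqref{mass}, \eqref{state} and \eqref{pres} give
\begin{equation}\label{ent}
\rho\theta\sigma=\Phi+k\Delta\theta .
\end{equation}
This holds in vacuum too, since there $p$ vanishes along the whole trajectory and so both sides of \eqref{pres} are zero. For (NSI) we put $S=0$ and $k=0$, and define $\theta$ and $e$ by \eqref{state} where $\rho>0$; identity \eqref{ent} is not used for that system.
\end{remark}

\begin{theorem}\label{main}
Let $n\ge3$, $\gamma>1$ and $k\ge0$. If $P\ne0$ and $S_0>-\infty$, then {\rm(NS*)} has no global solution in $\mathfrak K_0$.
\end{theorem}

Since $\mathfrak K\subset\mathfrak K_0$, this contains the main result of \cite{R}, Theorem 2.1. It also rules out the alternative of blow up in infinite time, which is left open in the reformulation \cite[Theorem 2.2]{R} of that result. The isentropic counterpart, which contains \cite[Theorem 2.3]{R}, reads as follows.

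\begin{theorem}\label{isen}
Let $n\ge3$ and $\gamma>1$. If $P\ne0$, then {\rm(NSI)} has no global solution in $\mathfrak K_0$.
\end{theorem}

\section{Proofs of the theorems}

Suppose that, under the hypotheses of either theorem, a global solution in $\mathfrak K_0$ exists. Define $\Theta\geq1$ and $g\ge0$ by
\[
\Theta=1+k\theta,\qquad g^2=\frac{|\D|^2}{\Theta}+|\nabla\log\Theta|^2 .
\]
For $k=0$ this means $\Theta=1$ and $g=|\D|$.

\begin{lemma}\label{key}
There is a constant $K>0$ such that
\[
\int\frac{g^2}{1+p}\,dx\ge K\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $t$. None of the constants below depends on it.

We first find a set of fixed volume on which the gas is neither slow nor hot. For $\delta>0$ let
\[
B^*=\{x:\ \rho>0,\ |u|\ge\delta,\ \theta\le\delta^{-2}\}.
\]
At a point of positive density outside $B^*$, either $|u|<\delta$ or $1<\delta\sqrt\theta$. In both cases $|u|\le\delta(1+\theta+|u|^2)$. By \eqref{bounds} we can thus fix $\delta$ so small that the complement of $B^*$ contributes at most $|P|/2$ to $\int\rho|u|\,dx$. On $B^*$ we have $Ae^{S_0/c}\rho^{\gamma-1}\le R\theta\le R\delta^{-2}$, so $\rho\le M$ there for a constant $M$. Therefore
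\[
\frac{|P|^2}{4}\le\Big(\int_{B^*}\rho|u|\,dx\Big)^2\le 2\E M\,|B^*| .
\]
Choose a subset $B\subset B^*$ of measure $\beta=|P|^2/(8\E M)$. On $B$ we have $|u|/\sqrt\Theta\ge a:=\delta(1+k\delta^{-2})^{-1/2}$.

Next we integrate along rays. For a unit vector $\omega$ put $z=(u,\omega)/\sqrt\Theta$. The derivative of $(u,\omega)$ in the direction $\omega$ is $(\D\omega,\omega)$, so
\[
|\partial_\omega\arctan z|=\frac1{1+z^2}\,\Big|\frac{(\D\omega,\omega)}{\sqrt\Theta}-\frac z2\,\partial_\omega\log\Theta\Big|\le2g .
\]
Since $z\to0$ at infinity, $|\arctan z(x)|\le2\int_0^\infty g(x+r\omega)\,dr$. Integrating over the unit sphere gives, for $x\in B$,
\[
0<a_1:=\frac12\int_{|\omega|=1}\arctan(a|\omega_1|)\,d\omega\le\int\frac{g(y)}{|x-y|^{n-1}}\,dy .
\]

Finally we integrate over $x\in B$. With $\psi=\mathbf 1_B*|x|^{1-n}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
(a_1\beta)^2\le\Big(\int g\psi\,dy\Big)^2\le\Big(\|\psi\|_{L^2}^2+\|\psi\|_{L^\infty}^2\int p\,dy\Big)\int\frac{g^2}{1+p}\,dy .
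\end{equation}
The kernel $|x|^{1-n}$ is integrable on the unit ball. Outside that ball it is bounded and, because $n\ge3$, square integrable. By Young's convolution inequality, $\|\psi\|_{L^2}$ and $\|\psi\|_{L^\infty}$ are bounded in terms of $n$ and $\beta$. Now \eqref{bounds} and \eqref{CS} prove the lemma.
\end{proof}

We take the isentropic system first.

\begin{proof}[Proof of Theorem \ref{isen}]
By \eqref{Phi} and Lemma \ref{key}, $\E'(t)=-\int\Phi\,dx\le-\nu K$ for all $t$. This is impossible, since the energy is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each of the two cases below, $\eta\in(0,1]$ is a small parameter.

\medskip
\emph{The case $k=0$.} Put
\[
s=1-\frac1\gamma,\qquad q=p+\eta,\qquad b=q^{1/\gamma}-\eta^{1/\gamma},\qquad w=\eta^{1/\gamma}(q^s-\eta^s).
\]
By concavity, $0\le b\le\eta^{-s}p$ and $0\le w\le p$. Since also $w\le\eta^{1/\gamma}q^s$, we have $w^2\le\eta^{1/\gamma}q^sp$. Multiplying \eqref{pres} by $q^{-s}/\gamma$ and adding $b\dv u$ to both sides, we obtain
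\[
\partial_tb+\dv(bu)=sq^{-s}\Phi+(b-pq^{-s})\dv u=q^{-s}\,(s\Phi-w\dv u).
\]
Now use \eqref{Phi}, the inequality $w|\dv u|\le\frac{s\nu}2|\D|^2+\frac n{2s\nu}w^2$, and $q^s\le1+p$. They give
\[
\partial_tb+\dv(bu)\ge\frac{s\nu}2\,\frac{|\D|^2}{1+p}-\frac{n}{2s\nu}\,\eta^{1/\gamma}p .
\]
Integrate over $[0,t]\times\Rn$. By Lemma \ref{key} and \eqref{bounds},
\[
\eta^{-s}(\gamma-1)\E\ \ge\ \int b(t,x)\,dx\ \ge\ t\Big(\frac{s\nu K}2-\frac{n(\gamma-1)\E}{2s\nu}\,\eta^{1/\gamma}\Big).
\]
Fix $\eta$ so small that the last bracket is positive. Letting $t\to\infty$ gives a contradiction.

\medskip
\emph{The case $k>0$.} Divide \eqref{ent} by $\Theta$. Since $\sigma\ge0$ and $\theta/\Theta\le1/k$,
\[
\frac{\rho\sigma}k\ge\frac{\Phi+\Delta\Theta}{\Theta}\ge\min\{\nu,1\}\,g^2+\Delta\log\Theta .
\]
By \eqref{dect}, the flux of $\nabla\log\Theta$ through the sphere $|x|=r$ tends to zero as $r\to\infty$. Hence Lemma \ref{key} gives
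\[
\int\rho\sigma\,dx\ge K_1:=k\min\{\nu,1\}K>0 .
\]
Along a trajectory, $S-R\eta|x|$ increases at a rate of at least $\sigma-R\eta|u|$. Integrate this in time and with respect to the mass. As $\int\rho|u|\,dx\le\sqrt{2m\E}$, we get
\begin{equation}\label{low}
\int\rho\,(S-R\eta|x|)\,dx\ge mS_0-R\eta\int\rho(0,x)|x|\,dx+t\big(K_1-R\eta\sqrt{2m\E}\big),
\end{equation}
where the integral on the right is finite by \eqref{dec}. On the other hand, \eqref{state} and $\log y\le y$ show that
\[
\rho\,(S-R\eta|x|)=c\rho\log\frac p{A\rho}+R\rho\log\frac{e^{-\eta|x|}}\rho\le\frac cA\,p+Re^{-\eta|x|}.
\]
By \eqref{bounds}, the left side of \eqref{low} is therefore bounded above uniformly in $t$. Fix $\eta$ so small that $R\eta\sqrt{2m\E}<K_1$. Letting $t\to\infty$ again gives a contradiction.
\end{proof}

\begin{remark}
Like the theorems of \cite{R}, these results say that a solution cannot stay in the given class for all time. They do not tell whether it develops a singularity or loses one of the other defining properties, such as the rapid decay.
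\end{remark}

\subsection{Relation to earlier arguments}

The proof in \cite{R} rests on the virial identities, two-sided bounds for the moment of inertia $G$ and for the internal energy, the Sobolev inequality, and a comparison of powers of $t$, with separate estimates for $\gamma\le1+2/n$ and $\gamma>1+2/n$. None of these is used above. Condition \eqref{growth} was needed only for that comparison, and $\gamma\ge2n/(n+2)$ only for the lower bound on $\int|Du|^2dx$ in \cite[Lemma 3.4]{R}, whose role is played here by Lemma \ref{key}.

For $\gamma>1+2/n$, Lemmas 3.3 and 3.4 of \cite{R} bound $\int|Du|^2dx$ below by a multiple of $G^{(n-2)/(n(\gamma-1))}$. The last step of the proof of Theorem 2.1 there uses $G^{(n-2)/(2n)}$ instead, so that step appears to require $\gamma\le3$. The present proof covers every $\gamma>1$.

The individual devices we use are known. Integrating $(u,\omega)$ in the direction $\omega$ is classical in the theory of Korn's inequality; see \cite{CM} for pointwise bounds by the Riesz potential of the symmetric gradient. The quantity $p^{1/\gamma}$, of which $b$ is a shifted version, has the form $\rho h(S)$ of the generalized entropies studied by Harten \cite{H}. The equation for $b$ is a renormalization in the sense of \cite{DL}. Dividing the heat equation by $\Theta$ is a standard renormalization of the temperature \cite{F}, and controlling $-\rho\log\rho$ by a moment of $\rho$ is a standard step in kinetic theory.

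\begin{thebibliography}{99}

\bibitem{Ch} J.-Y. Chemin, Dynamique des gaz \`a masse totale finie, Asymptotic Anal. 3 (1990), 215--220.

\bibitem{CF} E. Chiodaroli, E. Feireisl, On the long time behaviour of solutions to the Navier--Stokes--Fourier system on unbounded domains, arXiv:2406.09587.

\bibitem{CJ} Y. Cho, B. J. Jin, Blow-up of viscous heat-conducting compressible flows, J. Math. Anal. Appl. 320 (2006), 819--826.

\bibitem{CM} A. Cianchi, V. Maz'ya, Sobolev inequalities for the symmetric gradient in arbitrary domains, arXiv:1901.09897.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{DLL} L. Du, J. Li, B. L\"u, Non-existence of classical solutions in inhomogeneous Sobolev spaces for the compressible Navier--Stokes equations, arXiv:2612.43787.

\bibitem{F} E. Feireisl, Dynamics of Viscous Compressible Fluids, Oxford University Press, 2004.

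\bibitem{H} A. Harten, On the symmetric form of systems of conservation laws with entropy, J. Comput. Phys. 49 (1983), 151--164.

\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Remarks on blow-up of smooth solutions to the compressible fluid with constant and degenerate viscosities, arXiv:1310.3368.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, Bull. Soc. Math. France 90 (1962), 487--497.

\bibitem{R} O. Rozanova, Blow up of smooth highly decreasing at infinity solutions to the compressible Navier--Stokes equations, J. Differential Equations 245 (2008), 1762--1774; arXiv:0804.1549.

\bibitem{R2} O. Rozanova, Blow up of smooth solutions to the barotropic compressible magnetohydrodynamic equations with finite mass and energy, arXiv:0811.4359.

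\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, Comm. Pure Appl. Math. 51 (1998), 229--240.

\end{thebibliography}

\end{document}
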